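# A short self-contained proof of the vortex motion law for the nonlinear Schrödinger equation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Zhu, Bao and Jian that well-prepared vortices of the nonlinear Schrödinger equation on the torus, with arbitrary momentum, follow the point-vortex law. Earlier proofs rest on the vortex-ball construction and the structure theorems derived from it. We replace this theory by Plancherel's formula, a differential inequality in the radius, and an exact energy identity. The proof also gives an error estimate.

## 1. The theorem

On $\mathbb T=\mathbb R^2/\mathbb Z^2$ consider
$$i\partial_tu-\Delta u+\varepsilon^{-2}(|u|^2-1)u=0,\qquad u(0)=u_0\in H^1(\mathbb T;\mathbb C).\tag{1}$$
Write $x^\perp=(-x_2,x_1)$ and
$$j(u)=\operatorname{Im}(\bar u\nabla u),\qquad J(u)=\tfrac12\operatorname{curl}j(u)=\det\nabla u,$$
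$$e(u)=\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad E(u)=\int_{\mathbb T}e(u).$$
Note that $|J(u)|\le e(u)$. The $W^{-1,1}$ norm of a measure is
$$\|\mu\|=\sup\Big\{\int\zeta\,d\mu:\ |\zeta|\le1,\ |\nabla\zeta|\le1\Big\}.$$

Fix $n=2N$ signs $d_k=\pm1$ with sum zero, and a vector $Q\in\mathbb R^2$. Let $F$ be the even function on $\mathbb T$ with
$$\Delta F=2\pi(\delta_0-1),\qquad \lim_{x\to0}\big(F(x)-\log|x|\big)=0.\tag{2}$$
Let $I(\varepsilon)$ be the infimum of $\int_{B_1}e(w)$ over maps with $w=e^{i\theta}$ on $\partial B_1$. Let $\gamma=\lim_{\varepsilon\to0}(I(\varepsilon)-\pi\log\frac1\varepsilon)$ be the constant of Bethuel, Brezis and Hélein [2]. For distinct points $a=(a_1,\dots,a_n)$ put
$$\mu_a=\pi\sum_kd_k\delta_{a_k},\qquad W(a)=-\pi\sum_{k\ne l}d_kd_lF(a_k-a_l),$$
$$W_\varepsilon(a)=n\Big(\pi\log\frac1\varepsilon+\gamma\Big)+W(a)+\frac12|Q|^2.$$
The point-vortex law is
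$$\dot a_k=\frac{d_k}{\pi}\nabla^\perp_{a_k}W(a)-2Q=-2\sum_{l\ne k}d_l\nabla^\perp F(a_k-a_l)-2Q.\tag{3}$$
It conserves $W$, because $W$ is translation invariant.

**Theorem A** (Zhu–Bao–Jian [16, Theorem 1.1]). *Suppose that, as $\varepsilon\to0$,*
$$\|J(u_0^\varepsilon)-\mu_{a^0}\|\to0,\qquad \int_{\mathbb T} j(u_0^\varepsilon)\to Q,\qquad \limsup\big(E(u_0^\varepsilon)-W_\varepsilon(a^0)\big)\le0 .$$
*Let $a(t)$ solve (3) with $a(0)=a^0$. Then the solutions of (1) satisfy $\|J(u^\varepsilon(t))-\mu_{a(t)}\|\to0$, uniformly on every interval $[0,T]$ on which $a(t)$ has no collision.*

In [16], $Q=-2\pi(\sum d_ka_k^0)^\perp$, so $\frac12|Q|^2$ is their term $2\pi^2|\sum d_ka_k^0|^2$. We do not need this relation.

*The additive constant in $F$.* The normalization (2) is that of Colliander and Jerrard [5]. In [16] the condition $\int F=0$ is printed instead. This is a slip. Adding $c$ to $F$ adds $n\pi c$ to $W$ without changing the vortex field, and the energy expansion on which their proof rests [16, Lemma 2.2] holds only with (2). We therefore read their theorem with (2). The uncorrected constant would admit an energy excess of order one, which neither their proof nor ours treats.

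Theorem A follows at once from the next estimate, since its hypotheses say that $\sigma\to0$.

**Theorem B.** *Let $a(t)$ be a collision-free solution of (3) on $[0,T]$, and let $\alpha=1/(100n)$. There are $c,C>0$, independent of $\varepsilon$ and $u_0$, with the following property. If*
$$\sigma:=\|J(u_0)-\mu_{a(0)}\|+\Big|\int_{\mathbb T} j(u_0)-Q\Big|+\big(E(u_0)-W_\varepsilon(a(0))\big)_++\varepsilon^\alpha<c,$$
*then the solution of (1) satisfies*
$$\sup_{0\le t\le T}\|J(u(t))-\mu_{a(t)}\|\le C\sigma .$$

### What is quoted

Apart from the existence of the limit $\gamma$, which is part of the statement, we quote only Bourgain's well-posedness theorem [4]. For fixed $\varepsilon$, equation (1) is globally well posed in $H^1(\mathbb T)$, the solution depends continuously on $u_0$ in $C([0,T];H^1)$, and smooth data give smooth solutions.

By approximation at fixed $\varepsilon$, it therefore suffices to prove Theorem B for smooth $u$. Direct differentiation then shows that $E(u)$ is conserved and that
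$$\partial_t|u|^2=2\operatorname{div}j(u),\qquad \partial_tj(u)=2\operatorname{div}(\nabla u\otimes\nabla u)+\nabla\Big(\frac{|u|^4}{2\varepsilon^2}-\frac12\Delta|u|^2\Big).\tag{4}$$
Here $(A\otimes B)_{lm}=\operatorname{Re}(\bar A_lB_m)$. In particular $\int j(u)$ is conserved.

## 2. Previous work and what is new

The motion law was proved by Colliander and Jerrard [5, 6] on the torus and by Lin and Xin [12] on bounded domains. The note [5] assumes zero momentum and remarks that this is not essential. Bethuel, Jerrard and Smets [3] treated the plane. Jerrard and Spirn [11] proved quantitative versions on bounded domains and in the plane, with much better exponents than ours. Del Pino, Juneman and Musso [7] construct particular planar solutions with fine asymptotics, but do not treat general well-prepared data.

The proof of Theorem A in [16] constructs a canonical harmonic map, extracts limiting vortex paths, identifies the weak limit of the current, and proves coercivity by shrinking the cores. It imports the structure and path theorems of [6] and the core energy bound of [11]. These depend on the vortex-ball method of Jerrard [9] and Sandier [14].

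We keep the basic strategy of [5]: test the Jacobian against locally linear functions and control the error by the excess energy. As in [11], we apply Gronwall's lemma at fixed $\varepsilon$. The simplification comes from three arguments which, to my knowledge, are new in this problem.

1. **Vortices are counted by Plancherel's formula** (Lemma 2). This gives the needed form of the Jerrard–Soner Jacobian estimate [10], with the sharp constant and no vortex balls. The averaging is related to the Fefferman–de la Llave decomposition [8] and to the choice of grids in [1].
2. **The core energy bound, including $\gamma$, comes from one differential inequality** (Lemma 3). Bounds of this kind are known from [6, 11].
3. **Coercivity comes from an exact identity at one fixed radius** (Proposition 4). We use a modulated energy, as in [15], with a truncated potential, as in [13]. The new observation is that the truncated field is a gradient in each core, so a change of phase removes it without error.

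No harmonic map, subsequence, weak limit or limit of small cores is needed.

## 3. Two static estimates

Put
$$L=\log\frac1\varepsilon,\qquad \kappa=\varepsilon^\alpha .$$
In this section $C$ depends only on $n$, and $\varepsilon$ is small depending on $n$. The map $u:\mathbb T\to\mathbb C$ is smooth and satisfies
$$E(u)\le(n+\tfrac14)\pi L.\tag{5}$$
We work with the Lipschitz map
$$\hat u=\frac{u}{\max(|u|,\,1-\kappa^2)}.$$

**Lemma 1.**

(i) *We have $|\hat u|\le1$, $\ e(\hat u)\le(1-\kappa^2)^{-2}e(u)$ and $\|J(\hat u)-J(u)\|\le C\varepsilon L$.*

(ii) *Let $S$ be a disc or a square with perimeter at least $\varepsilon$, and suppose $\varepsilon\int_{\partial S}e(u)\le\kappa^4/10$. Then $|\hat u|=1$ on $\partial S$, and hence $\int_SJ(\hat u)=\pi\deg(\hat u,\partial S)$.*

*Proof.* (i) The value $\hat u$ is the projection of $u/(1-\kappa^2)$ onto the unit disc, and $|\hat u|$ is at least as close to $1$ as $|u|$ is. This gives the first two claims. Since $j(\hat u)=j(u)/\max(|u|,1-\kappa^2)^2$, we have
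$$|j(\hat u)-j(u)|\le2\,\big|1-|u|^2\big|\,|\nabla u|\le C\varepsilon\, e(u),$$
which gives the third.

(ii) The function $f=1-|u|$ satisfies $f^2\le4\varepsilon^2e(u)$ and $|\nabla f|^2\le2e(u)$. So
$$\max_{\partial S}f^2\le\frac1{|\partial S|}\int_{\partial S}f^2+2\int_{\partial S}|ff'|\le10\,\varepsilon\int_{\partial S}e(u)\le\kappa^4 .$$
Thus $|u|\ge1-\kappa^2$ on $\partial S$. The last claim is Stokes' formula. ∎

**Lemma 2 (at most $n$ vortices).** *There is a measure $\nu$, a sum of at most $n$ terms of the form $\pm\pi\delta_b$, such that*
$$\|J(u)-\nu\|+\|J(\hat u)-\nu\|\le C\kappa^2 .$$

*Proof.* We first choose the size and direction of a grid, and then its position.

Identify $\mathbb R^2$ with $\mathbb C$ and let $S=[0,1]^2$. For $z\ne0$, the set $zS$ is a square of side $|z|$. Define the periodic function
$$m_z(y)=\frac1\pi\int_{y+zS}J(\hat u).$$
Let $J_\xi$ and $j_\xi$, for $\xi\in2\pi\mathbb Z^2$, be the Fourier coefficients of $J(\hat u)$ and $j(\hat u)$. They satisfy $|J_\xi|\le\frac12|\xi||j_\xi|$. The coefficients of $m_z$ are $\pi^{-1}|z|^2\Phi(\bar z\xi)J_\xi$, where $\Phi(\xi)=\int_Se^{i\xi\cdot x}dx$.

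With $dz$ denoting area measure, Plancherel's formula gives $\int_{\mathbb C}|\Phi(\bar z\xi)|^2dz=4\pi^2/|\xi|^2$. Using Lemma 1(i) and (5), we get
$$\int_{\mathbb C}\frac{\|m_z\|_{L^2}^2}{|z|^4}\,dz=\sum_{\xi\ne0}\frac{4|J_\xi|^2}{|\xi|^2}\le\|j(\hat u)\|_{L^2}^2\le2E(\hat u)\le2\pi(n+\tfrac13)L .$$
The integral of $|z|^{-2}$ over the annulus $\varepsilon\kappa^{-6}\le|z|\le\kappa^3$ is $2\pi(1-9\alpha)L$, and $(n+\frac12)(1-9\alpha)>n+\frac13$. Hence some $z$ in this annulus satisfies
$$\|m_z\|_{L^2}^2\le(n+\tfrac12)h^2,\qquad h:=|z| .$$

Tile the plane by translates of $zS$. Let $S_1,\dots,S_K$ be the tiles contained in $[0,1]^2$, and let $U$ be the rest of $[0,1]^2$. Then $K\le h^{-2}$ and $|U|\le Ch$. For $y\in\mathbb T$ put $q_l=\frac1\pi\int_{y+S_l}J(\hat u)$, and consider
$$\sum_lq_l^2+\kappa^{-2}\int_{y+U}e(u)+\kappa^{-5}\varepsilon\sum_l\int_{y+\partial S_l}e(u).\tag{6}$$
Its mean over $y$ is at most
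$$n+\tfrac12+C\kappa^{-2}hL+C\kappa^{-5}\varepsilon h^{-1}L\le n+\tfrac12+C\kappa L<n+1 .$$

Fix $y$ for which (6) is less than $n+1$. Lemma 1(ii) applies to every square $y+S_l$, so every $q_l$ is an integer. Therefore
$$\sum_l|q_l|\le\sum_lq_l^2\le n .$$
Let $\nu=\pi\sum_l q_l\delta_{c_l}$, where $c_l$ is the centre of $y+S_l$. Then
$$\|J(\hat u)-\nu\|\le h\int_{\mathbb T}|J(\hat u)|+\int_{y+U}|J(\hat u)|\le C\kappa^3L+C\kappa^2\le C\kappa^2 .$$
Lemma 1(i) gives the same bound for $J(u)$. ∎

**Lemma 3 (core energy).** *Suppose the restriction of $\nu$ to a disc $B_R(b)$, with $R\le\frac14$, is $\pm\pi\delta_b$. Then for every smooth real function $\phi$ on the closed disc,*
$$\int_{B_R(b)}e(ue^{-i\phi})\ge\pi\log\frac R\varepsilon+\gamma-\frac{C\kappa}R .$$

*Proof.* After a translation and possibly a complex conjugation, $b=0$ and the sign is $+$. Call $r\in(0,R)$ *good* if $\hat u$ has modulus $1$ and degree $1$ on $\partial B_r$, and *bad* otherwise.

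*The bad radii have measure at most $C\kappa^2$.* Let $f(r)=\int_{B_r}J(\hat u)-\pi$. Test $J(\hat u)-\nu$ against $\zeta(x)=\int_{|x|}^R\operatorname{sgn}f(r)\,dr$, extended by zero outside $B_R$. This gives
$$\int_0^R|f(r)|\,dr\le C\kappa^2 .$$
By Lemma 1(ii) and Chebyshev's inequality, $|\hat u|=1$ on $\partial B_r$ outside a set of radii of measure at most $\varepsilon+C\varepsilon L\kappa^{-4}\le\kappa^2$. Every other bad radius has $|f(r)|\ge\pi$. This proves the claim.

*A differential inequality at good radii.* Put $w=\hat ue^{-i\phi}$ and $G(r)=\int_{B_r}e(w)$. For good $r$, write
$$w(re^{i\theta})=e^{i(\theta+\theta_0+\psi(\theta))},$$
where $\theta_0$ is constant and $\psi$ is periodic with mean zero. For $\Lambda>1$, extend $w|_{B_r}$ to $B_{\Lambda r}$ by
$$\tau re^{i\theta}\longmapsto e^{i(\theta+\theta_0+g(\tau)\psi(\theta))},\qquad g(\tau)=\frac{\Lambda/\tau-1}{\Lambda-1},\quad 1\le\tau\le\Lambda .$$
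The extension equals $e^{i(\theta+\theta_0)}$ on $\partial B_{\Lambda r}$. By scaling, its energy is at least $I(\varepsilon/(\Lambda r))$. Computing that energy gives
$$I\Big(\frac{\varepsilon}{\Lambda r}\Big)\le G(r)+\pi\log\Lambda+\frac12\int_1^\Lambda\frac{g^2}\tau\,d\tau\int_0^{2\pi}\psi'^2\,d\theta+\frac12\int_1^\Lambda\tau g'^2\,d\tau\int_0^{2\pi}\psi^2\,d\theta .$$
Let $\Lambda\to\infty$. Both $\tau$-integrals tend to $\frac12$, and $\int\psi^2\le\int\psi'^2$ by Wirtinger's inequality. The definition of $\gamma$ yields
$$\pi\log\frac r\varepsilon+\gamma\le G(r)+\frac12\int_0^{2\pi}\psi'^2 .$$
For almost every good $r$ we also have
$$rG'(r)\ge\frac12\int_0^{2\pi}(1+\psi')^2=\pi+\frac12\int_0^{2\pi}\psi'^2.$$
Together these say that
$$(rG)'\ge\ell',\qquad\text{where }\ \ell(r)=r\Big(\pi\log\frac r\varepsilon+\gamma\Big).$$

*Integration.* At bad radii we still have $(rG)'\ge0\ge\ell'-CL$. Integrating over $(0,R)$ gives $RG(R)\ge\ell(R)-C\kappa^2L$. Finally, $w$ is the truncation of $ue^{-i\phi}$, so the pointwise bound in Lemma 1(i) gives $e(ue^{-i\phi})\ge(1-\kappa^2)^2e(w)$. Since $\kappa^2L\le\kappa$, the lemma follows. ∎

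## 4. Coercivity at a fixed radius

From now on $u$ is a smooth solution as in Theorem B, and we write $j=j(u)$, $J=J(u)$. Constants may depend on $Q$, $T$ and the path $a(\cdot)$. Fix $\rho\in(0,\frac18]$ such that $|a_k(t)-a_l(t)|\ge4\rho$ for all $k\ne l$ and $t\le T$. Put
$$D(t)=\|J(u(t))-\mu_{a(t)}\| .$$

Since $\kappa\le\sigma<c$, taking $c$ small makes $\varepsilon$ small. The conservation of $E$, $W$ and $\int j$ gives, at every time,
$$E(u)\le W_\varepsilon(a)+\sigma,\qquad\Big|\int j-Q\Big|\le\sigma,\qquad\big\||u|^2-1\big\|_{L^2}\le2\varepsilon\sqrt{E(u)}\le\sigma .\tag{7}$$
In particular (5) holds.

The point-vortex field is
$$v=Q+\nabla^\perp\Psi,\qquad\Psi=\sum_kd_kF(\cdot-a_k).$$
It satisfies $\operatorname{div}v=0$, $\operatorname{curl}v=2\mu_a$ and $\int v=Q$. Hence on $B_{3\rho}(a_k)$,
$$v=s_k+\nabla\phi_k,\qquad s_k=d_k\frac{(x-a_k)^\perp}{|x-a_k|^2},\qquad\phi_k\text{ harmonic}.$$
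The function $F-\log|x|$ is smooth and even near $0$, so its gradient vanishes at $0$. Thus (3) says exactly that
$$\dot a_k=-2\nabla\phi_k(a_k).\tag{8}$$

A bounded divergence-free field $Y$ on $\mathbb T$ has the form $\bar Y+\nabla^\perp\zeta$, with $\bar Y$ its mean and $\zeta$ Lipschitz of mean zero. Therefore
$$\Big|\int Y\cdot(j-v)\Big|=\Big|\bar Y\cdot\Big(\int j-Q\Big)-2\int\zeta\,d(J-\mu_a)\Big|\le C\|Y\|_{L^\infty}(D+\sigma).\tag{9}$$

Fix a smooth radial cutoff $\chi$, equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Define the local first moments and the exterior region by
$$M_k=\int\chi(x-a_k)\,(x-a_k)\,J\,dx\in\mathbb R^2,\qquad\Omega=\mathbb T\setminus\bigcup_kB_\rho(a_k).$$

**Proposition 4.** *At any time at which $D\le\rho$,*
$$D\le\sum_k|M_k|+C\sigma\tag{10}$$
*and*
$$\int_\Omega|\nabla u-iuv|^2\le C(D+\sigma).\tag{11}$$

*Proof. Locating the vortices.* Take $\nu$ from Lemma 2. Then
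$$\|\nu-\mu_a\|\le D+C\kappa^2\le\pi\rho/2.$$
Testing against $(\rho-|x-a_k|)_+$ shows that $B_\rho(a_k)$ contains an atom $b_k$ of $\nu$ with sign $d_k$. These $n$ discs are disjoint and $\nu$ has at most $n$ terms, so $\nu=\mu_b$. The same test now gives
$$\pi|b_k-a_k|\le D+C\kappa^2\le\pi\rho/2.\tag{12}$$
By Lemma 2,
$$M_k=\pi d_k(b_k-a_k)+O(\kappa^2),\qquad D\le\pi\sum_k|b_k-a_k|+C\kappa^2.$$
This proves (10).

*The energy identity.* Let
$$V=Q+\nabla^\perp\Psi_\rho,\qquad\Psi_\rho=\Psi+\sum_kd_k\log_+\frac\rho{|x-a_k|}.$$
This field is bounded and divergence free. It equals $v$ on $\Omega$ and $\nabla\phi_k$ on $B_\rho(a_k)$.

The integral of $s_k\cdot\nabla\phi_k$ over each circle centred at $a_k$ vanishes, so $\int V\cdot(v-V)=0$. By (2),
$$\Psi_\rho(a_k)=d_k\log\rho+\sum_{l\ne k}d_lF(a_k-a_l).$$
Since $\Delta\Psi=2\mu_a$, integration by parts gives
$$\int|V|^2=\int V\cdot v=|Q|^2-2\pi\sum_kd_k\Psi_\rho(a_k)=|Q|^2+2W(a)+2\pi n\log\frac1\rho .\tag{13}$$

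Set $e_V=\frac12|\nabla u-iuV|^2+\frac1{4\varepsilon^2}(1-|u|^2)^2$. Expanding the square and using the first equality in (13),
$$\int e_V=E(u)-\frac12\int|V|^2-\int V\cdot(j-v)+\frac12\int(|u|^2-1)|V|^2 .$$
By (7), (9) and (13),
$$\int_{\mathbb T}e_V\le n\Big(\pi\log\frac\rho\varepsilon+\gamma\Big)+C(D+\sigma).\tag{14}$$

*Subtracting the cores.* On $B_\rho(a_k)$ we have $e_V=e(ue^{-i\phi_k})$. Apply Lemma 3 on $B_R(b_k)\subset B_\rho(a_k)$, where $R=\rho-|b_k-a_k|\ge\rho/2$. With (12), this gives
$$\int_{B_\rho(a_k)}e_V\ge\pi\log\frac\rho\varepsilon+\gamma-C(D+\sigma).$$
Subtracting these $n$ inequalities from (14) proves (11). ∎

## 5. Proof of Theorem B

The function $D$ is continuous, and $D(0)\le\sigma<\rho$ if $c\le\rho$. Let $T_*\le T$ be the largest time such that $D\le\rho$ on $[0,T_*]$. We estimate the moments $M_k$ on this interval.

Fix $k$ and a coordinate unit vector $\omega$. Put
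$$\zeta(x,t)=\chi(x-a_k(t))\;\omega\cdot(x-a_k(t)),\qquad X=\nabla^\perp\zeta .$$
Then $\omega\cdot M_k=\int\zeta J=-\frac12\int X\cdot j$. Since $\operatorname{div}X=0$, equation (4) gives
$$\omega\cdot\dot M_k=\int\partial_t\zeta\;J+\int\nabla X:(\nabla u\otimes\nabla u).\tag{15}$$
On $B_\rho(a_k)$ we have $X=\omega^\perp$. So $\nabla X$ is supported in the annulus $\rho\le|x-a_k|\le2\rho$, which lies in $\Omega$.

**The same expression vanishes for point vortices.** We claim that
$$0=\int\partial_t\zeta\,d\mu_a+\int\nabla X:(v\otimes v).\tag{16}$$
The first term equals $-\pi d_k\,\omega\cdot\dot a_k$. In the second, $s_k\otimes s_k$ contributes nothing, because it is even about $a_k$ while $\nabla X$ is odd.

Both $s_k$ and $\nabla\phi_k$ are divergence free, and $\operatorname{curl}s_k=2\pi d_k\delta_{a_k}$. Hence, as distributions on $B_{3\rho}(a_k)$,
$$\operatorname{div}(v\otimes v-s_k\otimes s_k)=\nabla\Big(s_k\cdot\nabla\phi_k+\tfrac12|\nabla\phi_k|^2\Big)+2\pi d_k\,\nabla^\perp\phi_k(a_k)\,\delta_{a_k}.$$
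Testing against $X$ shows that the second term in (16) equals $-2\pi d_k\,\omega\cdot\nabla\phi_k(a_k)$. By (8) this is $\pi d_k\,\omega\cdot\dot a_k$, which proves (16).

**The difference is small.** With $A=\nabla u-iuv$, we have on $\Omega$
$$\nabla u\otimes\nabla u-v\otimes v=A\otimes A+(1-|u|^2)\,v\otimes v+v\otimes(j-v)+(j-v)\otimes v .$$
Subtract (16) from (15). The term $\int\partial_t\zeta\,d(J-\mu_a)$ is $O(D)$. Using (11) and (7), we obtain
$$\omega\cdot\dot M_k=\int Z\cdot(j-v)+O(D+\sigma),\qquad Z=(\nabla X+\nabla X^{\mathsf T})\,v .$$

The field $Z$ is smooth on $\mathbb T\times[0,T]$ and does not depend on $\varepsilon$ or $u$. Write $Z=Y+\nabla p$, with $Y$ and $p$ smooth and $\operatorname{div}Y=0$. By (9), $Y$ contributes $O(D+\sigma)$. By (4) and $\operatorname{div}v=0$,
$$\int\nabla p\cdot(j-v)=-\frac12\frac d{dt}\int p\,(|u|^2-1)+\frac12\int\partial_tp\,(|u|^2-1).$$
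By (7), the time integral of this expression is $O(\sigma)$.

**Conclusion.** Since $\int\zeta\,d\mu_a=0$, we have $|M_k(0)|\le CD(0)\le C\sigma$. Integrating in time and using (10),
$$D(t)\le\sum_k|M_k(t)|+C\sigma\le C\sigma+C\int_0^tD(s)\,ds,\qquad0\le t\le T_* .$$
Gronwall's lemma gives $D\le C\sigma$ on $[0,T_*]$, with $C$ independent of $T_*$. If $c$ is small, then $C\sigma<\rho$, and continuity forces $T_*=T$. This proves Theorem B, and with it Theorem A. ∎
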